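\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newcounter{thmcounter}
\numberwithin{thmcounter}{section}
\theoremstyle{definition}
\newtheorem{definition}[thmcounter]{Definition}
\newtheorem{remark}[thmcounter]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[thmcounter]{Proposition}
\newtheorem{theorem}[thmcounter]{Theorem}

\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\ri{\mathrm{i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\ws}{s}
\DeclareMathOperator{\we}{e}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
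\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf Sine and intermediate statistics of the\\[2mm]
Ruijsenaars--Schneider random matrix ensemble}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We determine the local eigenvalue statistics of the Ruijsenaars--Schneider ensemble of
$N\times N$ unitary Lax matrices with coupling $\pi\alpha$, as $N\to\infty$ with $N\alpha$
staying away from the integers. For every irrational $\alpha$, and more generally whenever
$\alpha$ is not within $O(1/N)$ of a fixed fraction, the limit is the sine process of the
Gaussian unitary ensemble. In the remaining cases it is a determinantal process whose kernel
and level compressibility we give in closed form. Earlier calculations covered only rational
$\alpha$ and $\alpha=O(1/N)$. Our proof starts from the description of the compact phase space
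by inequalities between $p$-th neighbours used by Feh\'er and G\"orbe.
\end{abstract}

\section{Introduction}
\label{sec:1}

Integrable many-body systems provide random matrix ensembles that have no rotational invariance
and can nevertheless be studied exactly. One takes the Lax matrix of the system and picks the
point of the phase space at random. Bogomolny, Giraud and Schmit \cite{BGS1,BGS2} applied this
recipe to the trigonometric Ruijsenaars--Schneider (RS) model \cite{RS,R}, whose phase space has
finite volume. To describe their ensemble, fix $N\geq2$ and a coupling $0<\alpha<1$ with
$N\alpha\notin\Z$, and put
\begin{equation}
A=N\alpha,\qquad \ws(x)=\sin(\pi x/N),\qquad \we(x)=e^{2\pi\ri x/N}.
\end{equation}
The positions $x_j$ and the momenta $\theta_j$ vary on the circle $\T_N=\R/N\Z$, and the Lax matrix is
\begin{equation}
L(x,\theta)_{jk}=\frac{\sqrt{w_j^+w_k^-}}{\ws(x_j-x_k+A)}\,\we(\theta_k),\qquad
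w_j^\pm=\ws(A)\prod_{l\neq j}\frac{\ws(x_j-x_l\pm A)}{\ws(x_j-x_l)}.
\label{Lax}
\end{equation}
It is unitary on the domain where all the products $w_j^+w_k^-$ are positive. The
\emph{RS ensemble} is obtained by sampling $(x,\theta)$ from the normalized Liouville measure
$dx\,d\theta$ on this domain. If the eigenvalues are written as $\we(\lambda_j)$, then the
$\lambda_j$ form a point process of unit density. The problem is to find its limit as $N\to\infty$.

This problem originates in quantum chaos. For equally spaced positions, \eqref{Lax} is the
quantized torus map of Giraud, Marklof and O'Keefe \cite{GMO}, with the random phases introduced
in \cite{BS}. Its level statistics depend on the arithmetic of $\alpha$. For rational $\alpha$ they
are intermediate between Poisson and Wigner--Dyson statistics. They were calculated in \cite{BS,BDS}
from the ansatz that the eigenvalues fill their allowed region uniformly, which is exact in the RS
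ensemble. For $\alpha=a/N$ with fixed $a$, a transfer operator was set up in \cite{BGS1,BGS2} and
worked out for the first few values of $\lfloor a\rfloor$. For irrational $\alpha$, numerical
experiments show Wigner--Dyson statistics \cite{GMO,B}. As far as we know, this has not been derived
for any version of the model. Transfer operators do not help here, since each eigenvalue is tied to
its $\lfloor N\alpha\rfloor$-th neighbour and these ties do not close up after finitely many steps.

The inequalities we start from appear in the work of Feh\'er and G\"orbe \cite{FG} on compactified RS systems,
which continued \cite{R,FK}. For their type (i) couplings they showed that the square roots in
\eqref{Lax} are governed by the walls $x_{j+p}-x_j=A$ of a simplex. They also noticed that only the
zeros and signs of the sine function enter the argument, and this allowed them to replace it by an
elliptic function. We use the same sign analysis. Our next step loosely resembles their replacement: in place of
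$1/\ws$ we put a piecewise exponential function that jumps where $1/\ws$ has a pole. The Cauchy
determinant then becomes the indicator function of the polytope of $p$-th neighbour inequalities,
and the eigenvalue problem turns into the study of Fredholm determinants.

We allow $\alpha$ to depend on $N$, and assume only that the fractional part of $N\alpha$ has a
limit in $(0,1)$. Let $\|\cdot\|$ denote the distance to the nearest integer. Our main result,
Theorem \ref{thm:sine}, states that if
\begin{equation}
N\|m\alpha\|\to\infty\quad\text{for every fixed integer}\ m\geq1,
\label{nonres}
\end{equation}
then the eigenvalues converge to the determinantal process with the kernel $\sin(\pi x)/(\pi x)$.
Every fixed irrational $\alpha$ satisfies \eqref{nonres}. Theorem \ref{thm:res} identifies the limit
in all other cases. The probability of atypical statistics is exponentially small, so the results
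also hold for fixed positions outside an exponentially small set. We do \emph{not} prove anything
about the particular choice of equally spaced positions. The agreement of that model with the RS
ensemble remains a numerical observation.

The eigenvalues can be viewed as a bead configuration on a single thread wound around a twisted torus.
Boutillier \cite{Bou} constructed the bead process in the plane, where each thread carries a sine
process. Johnston \cite{J} expressed the partition function on an untwisted torus by four Fredholm
determinants with an exponential kernel; see also \cite{MOW} for interlacing determinants on the
circle. Our formula \eqref{four} is the twisted analogue of his. Most of the work lies in what comes
after it. We have to fix the number of points, and to control determinants with almost vanishing
factors for an arbitrary twist.

Section \ref{sec:2} reduces the problem to the uniform measure on a polytope, and Section \ref{sec:3}
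derives the exact formulas for this measure. The sine process is obtained in Section \ref{sec:4}.
In Section \ref{sec:5} we adapt the proof to the couplings that violate \eqref{nonres}, using some
contour integrals computed in Appendix \ref{sec:A}. Section \ref{sec:6} lists what remains open.

\section{The polytope of the eigenvalues}
\label{sec:2}

In this section we describe the domain of the positions and show that the eigenvalues are uniformly
distributed on the same domain. These facts go back to \cite{R,BGS2,FK}. We give short proofs, because
we also need the rational couplings that are excluded in \cite{FK,FG}.

For any $n\geq1$, let $\cP_n$ be the set of $n$-point subsets $X\subset\T_N$ such that $X$ and $X+A$ are
disjoint and alternate around the circle. We use the measure $dx_1\cdots dx_n/n!$ on $n$-point subsets
and write $V_n$ for the volume of $\cP_n$. Label the points increasingly, with $x_{j+n}=x_j+N$. Then
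$X\in\cP_n$ means that for some integer $p$
\begin{equation}
x_{j+p}<x_j+A<x_{j+p+1}\quad\text{for all}\ j.
\label{walls}
\end{equation}
Summing over $j=1,\dots,n$, we find that $p=p_n$ and
\begin{equation}
\sum_{j=1}^n(x_j+A-x_{j+p})=N\epsilon_n,\qquad\text{where}\quad
p_n=\lfloor n\alpha\rfloor,\quad\epsilon_n=n\alpha-p_n.
\label{slack}
\end{equation}
For the type (i) couplings of \cite{FG}, one of the two families of inequalities in \eqref{walls} is
redundant. The slack variables of the other family are then, up to scale, the squared moduli of
their homogeneous coordinates.

\begin{proposition}
\label{prop:2.1}
Let $X\subset\T_N$ consist of $N$ points and be disjoint from $X+A$, and put $Q=\diag(\we(x_j))$. The
products $w_j^+w_k^-$ are all positive if and only if $X\in\cP_N$. A unitary matrix $U$ with
\begin{equation}
\rank\big(\we(A)QU-UQ\big)=1
\label{rank}
\end{equation}
exists only in this case, and the solutions are the conjugates of the matrices $L(x,\theta)$ by
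diagonal unitary matrices.
\end{proposition}

\begin{proof}
Let $m_j$ be the largest integer $k$ with $x_k<x_j+A$. Counting negative factors shows that $w_j^+$ has
the sign $(-1)^{m_j-j}$. These signs agree if and only if all the differences $m_{j+1}-m_j$ are odd.
Since $N$ consecutive differences are non-negative and add up to $N$, this happens exactly when they
all equal $1$, which is \eqref{walls}. In that case $w_j^+$ has the sign $(-1)^p$, and the same count
gives the sign $(-1)^p$ for $w_k^-$.

Condition \eqref{rank} says that $U_{jk}=f_j\cC_{jk}g_k$ with $\cC_{jk}=1/\ws(x_j-x_k+A)$. Cauchy's
determinant formula gives $(\cC^{-1})_{kj}=w_k^-\cC_{jk}w_j^+$. Hence $U$ is unitary if and only if
$|f_j|^2|g_k|^2=w_j^+w_k^-$ for all $j,k$.
\end{proof}

\begin{proposition}
\label{prop:2.2}
In the RS ensemble, the set $\{\lambda_1,\dots,\lambda_N\}$ is uniformly distributed on $\cP_N$.
\end{proposition}

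\begin{proof}
Call a unitary matrix generic if its spectrum is simple and disjoint from its own rotation by $\we(A)$.
Consider the unitary pairs $(Q,U)$ satisfying \eqref{rank}, up to simultaneous conjugation. By Proposition
\ref{prop:2.1}, those with generic $Q$ are parametrized by the sets $\{(x_j,\theta_j)\}$ with
$X\in\cP_N$, and $\we(\theta_j)$ is the phase of $U_{jj}$. Transposing \eqref{rank} shows that
$(Q,U)\mapsto(U^\top,Q^\top)$ is an involution on the set of pairs.

Suppose that $U$ has simple spectrum and normalized eigenvectors $\psi_i$. First order perturbation theory gives
\begin{equation}
\frac{\partial\lambda_i}{\partial\theta_j}=O_{ij},\qquad O_{ij}=|\psi_i(j)|^2.
\end{equation}
For fixed $X$, the coefficients of the characteristic polynomial of $L$ are polynomials in
$d_j=\we(\theta_j)$. No principal minor of $\cC$ vanishes, so their lexicographically leading monomials
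are $d_1$, $d_1d_2$, \dots, $d_1\cdots d_N$. The coefficients are therefore algebraically independent.
It follows that $U$ is generic and $\det O\neq0$ for almost every $\theta$.

Thus the open set on which $Q,U$ are generic and $\det O\neq0$ has full measure. On this set
$(x,\lambda)$ are local coordinates, and $dx\,d\theta=|\det O|^{-1}dx\,d\lambda$. The involution exchanges
$x$ with $\lambda$ and transposes $O$. It therefore preserves this set and the Liouville measure, so
$\lambda$ has the same distribution as $x$.
\end{proof}

From now on $\P$ and $\E$ refer to a uniformly distributed $X\in\cP_N$, regarded as an $N$-periodic subset
of $\R$ when convenient.

\section{Determinantal form of the uniform measure}
\label{sec:3}

We now carry out the replacement of $1/\ws$ announced in the Introduction. For real $c\neq0$ and
$\sigma=\pm1$, define
\begin{equation}
G(x)=\frac{e^{-cx}}{1-\sigma e^{-cN}}\quad(0<x<N),\qquad G(x+N)=\sigma G(x).
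\end{equation}
Its Fourier series is
\begin{equation}
G(x)=\frac1N\sum_\omega\frac{e^{\ri\omega x}}{c+\ri\omega}.
\label{Fourier}
\end{equation}
Here and below, $\omega$ runs over the real solutions of $e^{\ri\omega N}=\sigma$. Sums and products over
$\omega$ are limits of their truncations to $|\omega|\leq\Lambda$.

\begin{proposition}
\label{prop:3.1}
If the $n$-point set $X\subset\T_N$ is disjoint from $X+A$, then
\begin{equation}
(1-\sigma e^{-cN})\det\big[G(x_j-x_k+A)\big]_{j,k=1}^n
=\big((-1)^{n-1}\sigma\big)^{p_n}e^{-cN\epsilon_n}\,\1_{\cP_n}(X).
\label{indicator}
\end{equation}
\end{proposition}

\begin{proof}
If $X\notin\cP_n$, then some two neighbouring points of $X+A$ have no point of $X$ between them. The
corresponding rows are proportional. If $X\in\cP_n$, replace $x_k$ by $x_{k+p}$ in the $k$-th column for
every $k$. This multiplies the determinant by $((-1)^{n-1}\sigma)^p$. By \eqref{walls}, the new entries are
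\begin{equation}
\frac{e^{-c(x_j+A-x_{k+p})}}{1-\sigma e^{-cN}}\times
\begin{cases}1,&k\leq j,\\ \sigma e^{-cN},&k>j.\end{cases}
\end{equation}
The matrix formed by the last factors has the determinant $(1-\sigma e^{-cN})^{n-1}$, and \eqref{slack}
finishes the proof.
\end{proof}

For a bounded function $f\geq0$ write $\Pi_f(X)=\prod_{x\in X}f(x)$. For $r>0$ introduce
\begin{equation}
W_n(f)=r^ne^{-cN\epsilon_n}\int_{\cP_n}\Pi_f,\qquad
Z(f)=1+e^{-cN}+\sum_{n\geq1}W_n(f),
\end{equation}
and abbreviate $W_n=W_n(1)$, $Z=Z(1)$. Then $\E\,\Pi_f=W_N(f)/W_N$. Let $\Det$ denote the Fredholm series
of a kernel on $(0,N)$, and set
\begin{equation}
\Phi_{\sigma,z}(f)=(1-\sigma e^{-cN})\Det\big(1+zf(x)G(x-x'+A)\big).
\end{equation}
Inserting \eqref{indicator} into the series and checking the parities of $n$ and $p_n$, we obtain
\begin{equation}
2Z(f)=\Phi_{-,r}(f)+\Phi_{-,-r}(f)+\Phi_{+,r}(f)-\Phi_{+,-r}(f),
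\label{four}
\end{equation}
as well as $|\Phi_{\sigma,z}(f)|\leq Z(f)$ for all complex $z$ with $|z|=r$.

The partial sums of \eqref{Fourier} are uniformly bounded and converge to $G$ off $N\Z$. Since
$A\notin N\Z$, Hadamard's inequality allows us to pass to the limit in the Fredholm series, locally
uniformly in $z$. With the notation
\begin{equation}
v_\omega=ze^{\ri\omega A},\qquad P_\omega=c+\ri\omega+v_\omega,
\end{equation}
this gives
\begin{equation}
\Phi_{\sigma,z}(f)=(1-\sigma e^{-cN})\lim_{\Lambda\to\infty}\det(1+f\cG^\Lambda),\qquad
\Phi_{\sigma,z}(1)=(1-\sigma e^{-cN})\prod_\omega\frac{P_\omega}{c+\ri\omega}.
\label{product}
\end{equation}
The finite rank operator $\cG^\Lambda$ multiplies $e^{\ri\omega x}$ by $v_\omega/(c+\ri\omega)$ if
$|\omega|\leq\Lambda$, and by $0$ otherwise.

These formulas control the sum over all $n$. To isolate the term $n=N$ we need the next inequality. Its
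proof is the familiar reversal of loops in a superposition of two dimer configurations (cf.\ \cite{KOS}).

\begin{proposition}
\label{prop:3.2}
If $0<d<n$ and $p_{n-d}+p_{n+d}=2p_n$, then $V_{n-d}V_{n+d}\leq V_n^2$.
\end{proposition}

\begin{proof}
We work on the torus $\R^2/\langle(N,0),(-A,1)\rangle$, in which $(x,1)$ is identified with $(x+A,0)$. For
$X\in\cP_m$, let $h_X(u)$ be the number of points of $X$ in $(u-A,u]$, minus $p_m$. This function takes the
values $0,1$, and it jumps up at $X$ and down at $X+A$. Form the cycle $\Gamma_X$ from the upward segments
$\{x\}\times[0,1]$, $x\in X$, and the intervals $\{h_X=1\}\times\{0\}$ oriented to the left. By \eqref{slack},
its homology class is $m(-A,1)+p_m(N,0)$, which we write as $(m,p_m)$.

Take a $2n$-point set $Y$, disjoint from $Y+A$, that splits as $X_1\sqcup X_2$ with $X_1\in\cP_{n-d}$ and
$X_2\in\cP_{n+d}$. The function $H=h_{X_1}+h_{X_2}$ depends only on $Y$, and it takes the values $0,1,2$.
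Every jump of $H$ is an endpoint of exactly one interval on which $H=1$. So these intervals and the vertical
segments over $Y$ form disjoint simple closed curves, which depend only on $Y$. The cycle
$\Gamma_{X_1}-\Gamma_{X_2}$ is an orientation of the curves, and it determines the splitting.

Conversely, let $\Gamma$ be any orientation of the curves whose homology class is zero. The two cycles
$\frac12(\Gamma_{X_1}+\Gamma_{X_2}\pm\Gamma)$ have coefficients $0,1$ and the class $(n,p_n)$. They are
therefore the cycles of a splitting of $Y$ into two elements of $\cP_n$.

Suppose that $k$ of the curves are non-contractible and $k_0$ are contractible. The former all have the same
primitive class $e$, up to sign. Hence there are $2^{k_0}\binom{k}{(k+j)/2}$ orientations with class $je$.
The class of $\Gamma_{X_1}-\Gamma_{X_2}$ is divisible by $2$, so the corresponding $j$ is even, and so is $k$.
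The binomial coefficient is largest at $j=0$. Thus $Y$ has at least as many splittings of type $(n,n)$ as of
type $(n-d,n+d)$. Integration over $Y$ gives the claim.
\end{proof}

\section{Convergence to the sine process}
\label{sec:4}

In the rest of the paper $N\to\infty$, possibly along a subsequence, $\alpha$ may depend on $N$, and
\begin{equation}
\epsilon_N\to\epsilon\in(0,1).
\label{tilt}
\end{equation}
In this section we also assume \eqref{nonres}. We write $\nu$ for expectation in the sine process, so that
\begin{equation}
\nu(\Pi_f)=\Det\big(1+(f-1)K\big),\qquad K(x)=\frac{\sin\pi x}{\pi x},
\label{nu}
\end{equation}
for bounded $f$ equal to $1$ outside a bounded set \cite{So}. The parameters of Section \ref{sec:3} are chosen as
\begin{equation}
r=\frac{\pi}{\sin\pi\epsilon},\qquad c=\pi\cot\pi\epsilon,\qquad z=\pm r.
\label{rc}
\end{equation}
If $\epsilon=1/2$, we use $c=1/N$ at finite $N$, which affects none of the limits below.

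We begin with the asymptotics of \eqref{product}. Let $h(\omega,v)$ be bounded, compactly supported and almost
everywhere continuous, and let $\langle h\rangle$ be its mean over the circle $|v|=r$. Then
\begin{equation}
\frac1N\sum_\omega h(\omega,v_\omega)\to\frac1{2\pi}\int_\R\langle h\rangle\,d\omega.
\label{equi}
\end{equation}
Indeed, it suffices to take $h=h_0(\omega)v^m$ with smooth $h_0$. For $m=0$ we have a Riemann sum. For $m\neq0$,
summation by parts bounds the left side by $C/(N\|m\alpha\|)$.

High frequencies cause no difficulty. Both $v_\omega/P_\omega$ and $\log(P_\omega/(c+\ri\omega))$ equal
$v_\omega/(\ri\omega)+O(\omega^{-2})$. Moreover, the following sums are uniformly bounded and satisfy
\begin{equation}
\frac1N\sum_{\Lambda_0<|\omega|\leq\Lambda}\frac{e^{\ri\omega(x+A)}}{\ri\omega}
=O\Big(\frac1{\Lambda_0\dist(x+A,N\Z)}\Big),
\label{tail}
\end{equation}
again by summation by parts.

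The difficulty is that $P=c+\ri\omega+v$ vanishes at two points of $\R\times\{|v|=r\}$, lying over
$\omega=\pm\pi$. As $v$ is not real there, these zeros are non-degenerate, and the set $\{|P|<t\}$ has measure
$O(t^2)$. For $0<\eta<1/2$ we put $\tilde P_\omega=P_\omega$ if $|P_\omega|\geq\eta$, and $\tilde P_\omega=1$
otherwise. Let $m_\eta$ be the number of modified frequencies, and define
\begin{equation}
\tilde\Phi=|1-\sigma e^{-cN}|\prod_\omega\Big|\frac{\tilde P_\omega}{c+\ri\omega}\Big|,\qquad
\tilde K(x)=\frac1N\sum_\omega\frac{v_\omega}{\tilde P_\omega}\,e^{\ri\omega x}.
\end{equation}
We also write $\tilde K$ for the operator on $L^2(0,N)$ with kernel $\tilde K(x-x')$, and $\|\cdot\|_2$ for the
Hilbert--Schmidt norm. Now \eqref{equi} and \eqref{tail} imply, for fixed $\eta$ and large $N$,
\begin{equation}
\frac{\log\tilde\Phi}{N}\leq\cR(r,c)+C\eta^2|\log\eta|,\qquad
m_\eta\leq C\eta^2N,\qquad \|\tilde K\|_2^2\leq CN|\log\eta|.
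\label{bounds}
\end{equation}
Constants denoted by $C$ are independent of $N$ and $\eta$. The function $\cR$ is found from Jensen's formula
$\langle\log|P|\rangle=\log\max(r,|c+\ri\omega|)$. Writing $c=r\cos\vartheta$ with $0<\vartheta<\pi$, it is
\begin{equation}
\cR(r,c)=\max(-c,0)+\frac1{2\pi}\int_\R\log^+\frac{r}{|c+\ri\omega|}\,d\omega
=\frac r\pi(\sin\vartheta-\vartheta\cos\vartheta).
\end{equation}
The choice \eqref{rc} means $\vartheta=\pi\epsilon$, and it ensures that
\begin{equation}
r\,\partial_r\cR=1,\qquad\partial_c\cR=-\epsilon.
\label{grad}
\end{equation}
Finally, $\langle v/P\rangle$ equals $1$ for $|\omega|<\pi$ and $0$ for $|\omega|>\pi$, and $1/|P|$ is locally
integrable. Therefore $\tilde K(x)$ converges as $N\to\infty$, boundedly on compact sets, to a function $K^\eta(x)$,
and $K^\eta\to K$ uniformly as $\eta\to0$.

\begin{proposition}
\label{prop:4.1}
We have $\log W_N=N\cR(r,c)+o(N)$.
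\end{proposition}

\begin{proof}
Since $|\Phi_{\sigma,z}(1)|\leq\tilde\Phi$, formulas \eqref{four} and \eqref{bounds} give
$\log Z\leq N\cR+o(N)$. The same argument applies to all parameters near $(r,c)$. Jensen's formula in $z$,
applied to \eqref{product}, gives the opposite bound:
\begin{equation}
Z\geq\max_{|z|=r}|\Phi_{-,z}(1)|\geq(1+e^{-cN})\prod_\omega\max\Big(1,\frac r{|c+\ri\omega|}\Big)
=e^{N\cR+o(N)}.
\label{Jensen}
\end{equation}
Fix $\delta>0$. The terms of $Z$ with $n\geq(1+\delta)N$ add up to at most $e^{-t(1+\delta)N}$ times the value of
$Z$ at $(re^t,c)$. By \eqref{grad}, this is exponentially smaller than $Z$ if $t>0$ is small. Using
$(re^{-t},c)$ and $(r,c\pm t)$, we discard the terms with $n\leq(1-\delta)N$ or $|\epsilon_n-\epsilon|\geq\delta$
in the same way. Only $O(N)$ terms remain. Hence there are integers $n=n(N)$ such that
\begin{equation}
n/N\to1,\qquad\epsilon_n\to\epsilon,\qquad\log W_n\geq N\cR-o(N).
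\end{equation}

Fix an integer $m\geq2$ and put $n_i=n+i(N-n)$ for $0\leq i\leq m$. The numbers
$\epsilon_n+i(\epsilon_N-\epsilon_n)$ tend to $\epsilon$, so they lie in $(0,1)$ for large $N$. Then
$p_{n_i}$ and $\epsilon_{n_i}$ are affine in $i$. The set $\cP_{n_i}$ contains all configurations with
$|x_j-jN/n_i|<\frac14\min(\epsilon,1-\epsilon)$. Thus $W_{n_i}\geq e^{-CN}$ for large $N$, with $C$ independent of
$m$. By Proposition \ref{prop:3.2}, $\log W_{n_i}$ is concave in $i$, and so
\begin{equation}
\log W_N\geq\frac{m-1}m\log W_n-\frac{CN}m.
\end{equation}
We let $N\to\infty$ and then $m\to\infty$.
\end{proof}

We know only that $W_N/Z\geq e^{-o(N)}$. To make use of this, we need estimates that are exponentially
strong. We get them by testing the configuration in many windows at once. The windows are sparse enough for the
determinants to factorize approximately, but numerous enough to outweigh the cost of the regularization.

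\begin{proposition}
\label{prop:4.2}
Let $f>0$ be a step function equal to $1$ outside $J=[0,\ell)$, and put $\Pi^u=\Pi_f(X-u)$. For all $M,\delta>0$
there is $\tau>0$ such that for large $N$
\begin{equation}
\P\bigg(\frac1N\int_0^N\min(\Pi^u,M)\,du\geq\nu(\Pi_f)+\delta\bigg)\leq e^{-\tau N}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the disjoint windows $J_u=u+J\subset[0,N)$ with $u\in\ell\Z$, and let $\chi_u$ be their indicator functions.
Choose a uniformly random subset $S$ of these $u$, of size $\lfloor\eta\lfloor N/\ell\rfloor\rfloor$. Two given
windows are both chosen with probability at most $\eta^2$. By \eqref{bounds}, we can therefore fix $S$ so that
\begin{equation}
\Sigma:=\sum_{u\neq u'\in S}\|\chi_u\tilde K\chi_{u'}\|_2^2\leq C\eta^2|\log\eta|\,N
\label{Sigma}
\end{equation}
for all four choices of $(\sigma,z)$.

Let $S'$ be any subset of $S$. Put $\psi_u=f(\cdot-u)-1$, and let $\psi$ and $\chi$ be the sums of $\psi_u$ and
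$\chi_u$ over $S'$. We estimate $\Phi_{\sigma,z}(1+\psi)$ through \eqref{product}, working at a finite cut-off
$\Lambda$, so that all operators have finite rank. Multiply $1+(1+\psi)\cG^\Lambda$ from the right by the Fourier
multiplier $(c+\ri\omega)/\tilde P_\omega$, taken to be $1$ beyond the cut-off. The result is $1-B+\psi\tilde K$,
where $B$ is the multiplier $1-P_\omega/\tilde P_\omega$. Let $T$ be the projection onto the modified frequencies.
Then $B=TB$, $\|B\|\leq2$ and $\|\tilde KT\|\leq r$. The identity $\det(1+YY')=\det(1+Y'Y)$ gives
\begin{equation}
\det(1-B+\psi\tilde K)=\det\left(1+
\begin{pmatrix}\chi\tilde K\psi&\chi\tilde KT\\-B\psi&-B\end{pmatrix}\right),
\label{block}
\end{equation}
where the block matrix acts on the direct sum of the ranges of $\chi$ and $T$. Write it as $D+F$, with
$D=\big(\bigoplus_{u\in S'}\chi_u\tilde K\psi_u\big)\oplus0$.

All blocks of $D$ are translates of $\chi_0\tilde K\psi_0$. As $\Lambda\to\infty$, then $N\to\infty$, then
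$\eta\to0$, this block tends to $\chi_0K\psi_0$ in Hilbert--Schmidt norm, and its Fredholm determinant tends to
$\nu(\Pi_f)>0$. In particular $\|(1+D)^{-1}\|\leq C$. The diagonal blocks of $F$ on the windows vanish. Hence, for
large $\Lambda$,
\begin{equation}
|\tr((1+D)^{-1}F)|=|\tr B|\leq2m_\eta,\qquad\|F\|_2^2\leq C(1+m_\eta+\Sigma).
\end{equation}
We apply the standard inequality \cite{Si}
\begin{equation}
|\det(1+Y)|\leq\exp\big(|\tr Y|+\tfrac12\|Y\|_2^2\big)
\label{det2}
\end{equation}
to $Y=(1+D)^{-1}F$, and let $\Lambda\to\infty$. For any $\delta'>0$, small $\eta$ and large $N$, this yields
\begin{equation}
|\Phi_{\sigma,z}(1+\psi)|\leq\tilde\Phi\,(\nu(\Pi_f)+\delta')^{|S'|}\,e^{C(1+m_\eta+\Sigma)}.
\label{key}
\end{equation}
The errors in \eqref{bounds} and \eqref{Sigma} are of order $\eta^2|\log\eta|N$, whereas $|S|$ is of order
$\eta N$. So \eqref{four}, \eqref{key} and Proposition \ref{prop:4.1} show that, for a sufficiently small fixed
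$\eta$ and large $N$,
\begin{equation}
\E\prod_{u\in S'}\Pi^u\leq\frac{Z(1+\psi)}{W_N}\leq e^{\delta'|S|}(\nu(\Pi_f)+\delta')^{|S'|}
\quad\text{for all}\ S'\subset S.
\label{subsets}
\end{equation}

Multiply \eqref{subsets} by $t^{|S'|}$, where $t>0$, and sum over $S'$. With $Y_u=\min(\Pi^u,M)$ we have
$1+t\Pi^u\geq\exp(tY_u-t^2M^2/2)$, and therefore
\begin{equation}
\E\exp\Big(t\sum_{u\in S}Y_u\Big)\leq\exp\Big(|S|\big(t\nu(\Pi_f)+(1+t)\delta'+t^2M^2/2\big)\Big).
\end{equation}
The law of $X$ is rotation invariant, so the same bound holds for all translates of $S$. By Jensen's inequality we
may thus replace $\sum_{u\in S}Y_u$ by $|S|N^{-1}\int_0^NY_u\,du$. Markov's inequality, with $t=\delta/M^2$ and
$(1+t)\delta'=t\delta/4$, now bounds the probability in question by $e^{-t\delta|S|/4}$.
\end{proof}

This bound is one-sided, but it holds for large $f$ as well. That is enough to prove our main result.

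\begin{theorem}
\label{thm:sine}
Assume \eqref{nonres} and \eqref{tilt}, and extend the eigenvalues $\lambda_j$ of the RS ensemble $N$-periodically.
For every step function $\phi\colon\R\to[0,1)$ of bounded support and every $\delta>0$, there is $\tau>0$ such that
for large $N$
\begin{equation}
\P\bigg(\bigg|\frac1N\int_0^N\prod_{j\in\Z}\big(1-\phi(\lambda_j-u)\big)\,du-\nu(\Pi_{1-\phi})\bigg|>\delta\bigg)
\leq e^{-\tau N}.
\label{main}
\end{equation}
In particular, the point process $\{\lambda_j\}$ converges in distribution to the sine process.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:2.2} we may replace the eigenvalues by $X$, and we may assume that $\phi$ is supported in
$J=[0,\ell)$. The upper bound is Proposition \ref{prop:4.2} with $f=1-\phi$ and $M=1$.

For the lower bound, divide $J$ into consecutive intervals $I_1,\dots,I_m$ on which $\phi$ is constant, with lengths
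at most $h$ and $m\leq C/h$. Put
\begin{equation}
g_i=1-\phi\1_{I_1\cup\dots\cup I_{i-1}},\qquad\Delta_i=\Pi_{g_i}-\Pi_{g_{i+1}},\qquad f_i=g_i+s\phi\1_{I_i},
\end{equation}
where $s=t/h$ and $t$ is a large constant. Then $0\leq\Delta_i\leq1$ and $\sum_i\Delta_i=1-\Pi_{1-\phi}$. If $n_i$ is
the number of points in $I_i$, then
\begin{equation}
s\Delta_i\leq\min(\Pi_{f_i},s),\qquad\Pi_{f_i}\leq1+s\Delta_i+\binom{n_i}2(1+s)^{n_i}.
\label{insert}
\end{equation}
The $\nu$-expectation of the last term equals
\begin{equation}
\frac{(1+s)^2}2\sum_{j\geq0}\frac{s^j}{j!}\int_{I_i^{j+2}}\det\big[K(x_k-x_l)\big]_{k,l=1}^{j+2}\,dx.
\end{equation}
The kernel $K$ is locally bounded and continuous at $0$. So each of these determinants tends to zero uniformly as
$h\to0$, and Hadamard's inequality provides a summable majorant. For fixed $t$ and small $h$, the expectation is
therefore at most $1$.

Now apply Proposition \ref{prop:4.2} to each $f_i$, with $M=s$ and tolerance $1$. Outside an event of exponentially
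small probability, \eqref{insert} gives
\begin{equation}
\frac1N\int_0^N\big(1-\Pi_{1-\phi}(X-u)\big)\,du\leq\sum_{i=1}^m\frac{\nu(\Pi_{f_i})+1}s
\leq1-\nu(\Pi_{1-\phi})+\frac{3C}t.
\end{equation}
Taking $t>3C/\delta$ proves \eqref{main}. By rotation invariance, \eqref{main} implies
$\E\,\Pi_{1-\phi}\to\nu(\Pi_{1-\phi})$. This is the convergence of the Laplace functionals.
\end{proof}

\begin{remark}
\label{rem:4.4}
Let $\alpha$ be a fixed irrational number. Passing to subsequences, we obtain the sine process along any sequence of
$N$ with $\inf\|N\alpha\|>0$. Since $N\alpha$ is equidistributed modulo $1$, convergence holds along a set of $N$ of
density one.

It does not hold along all $N$. Infinitely many convergents $p/N$ of $\alpha$ satisfy $|N\alpha-p|<1/(2N)$. The set
$\cP_N$ is unchanged by $\alpha\mapsto1-\alpha$, so we may suppose that $p=p_N$. This is a type (i) coupling of
\cite{FG}. If $1\leq q<N$ and $pq\equiv1\pmod N$, then
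\begin{equation}
x_{j+1}-x_j=1+q\epsilon_N-\sum_{i=0}^{q-1}\big(x_{j+ip}+A-x_{j+(i+1)p}\big)\geq1-N\epsilon_N>\tfrac12
\end{equation}
by \eqref{slack}. So for these $N$ all spacings exceed $1/2$. Very rigid spectra for small $\|N\alpha\|$ were already
seen in \cite{GMO}.
\end{remark}

\begin{remark}
\label{rem:4.5}
The exponential bound makes the result insensitive to the distribution of the positions. By Markov's inequality,
\eqref{main} holds with $\tau/2$ for every \emph{fixed} set of positions outside a subset of $\cP_N$ of relative volume
$e^{-\tau N/2}$. In that statement only the $N$ momenta are random.

Alternatively, keep the momenta uniform and draw the positions from any law with relative entropy $H_N=o(N)$ with
respect to the uniform law. By the entropy inequality, the event in \eqref{main} then has probability at most
$(H_N+\log2)/(\tau N)$. The spectrum is still rotation invariant, because the momenta can be shifted simultaneously. Hence
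the limiting point process is unchanged.
\end{remark}

\section{Intermediate statistics at resonant couplings}
\label{sec:5}

We keep assumption \eqref{tilt} and suppose that \eqref{nonres} fails. Then, along a subsequence,
\begin{equation}
N(b\alpha-l)\to a
\label{res}
\end{equation}
for some coprime integers $b\geq1$, $l$ and some real $a$. Using the symmetry $\alpha\mapsto1-\alpha$, we assume that
$a\geq0$. Note that \eqref{tilt} forces $a>0$ if $b=1$. As $b\epsilon_N-N(b\alpha-l)$ is an integer, so is
\begin{equation}
k=a+b(1-\epsilon),\qquad\text{and}\quad a<k<a+b.
\end{equation}
The limiting process depends only on $b$, $a$ and $k$.

\begin{definition}
\label{def:5.1}
Put $y_0=\pi\max(k-b,0)/a$ and $y_1=\pi k/a$ if $a>0$, and $y_0=0$, $y_1=\infty$ if $a=0$. For $y_0<y<y_1$ let
\begin{equation}
\beta(y)=\frac{\pi(b-k)+ay}b\in(0,\pi),\qquad E(y)=\Big(\frac y{\sin\beta(y)}\Big)^be^{-ay\cot\beta(y)}.
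\end{equation}
Define $\rho>0$ by the equation
\begin{equation}
y_0+\int_{y_0}^{y_1}\frac\rho{\rho+E(y)}\,dy=\pi.
\label{density}
\end{equation}
If $E(\kappa)=\rho$ has a solution $\kappa$, put $c=\kappa\cot\beta(\kappa)$. Otherwise put $\kappa=0$ and $c=b/a$.
Finally, set
\begin{equation}
U(w)=(-1)^{b-k}\rho\,\frac{e^{aw}}{w^b},\qquad
K(x)=\frac1{2\pi}\int_\R\frac{U(c+\ri\omega)}{1+U(c+\ri\omega)}\,e^{\ri\omega x}\,d\omega.
\label{kernel}
\end{equation}
\end{definition}

Appendix \ref{sec:A} shows that these quantities are well defined. For $b=1$, integrals over $\omega$ are understood as
symmetric improper integrals. In that case the integrand of \eqref{kernel} differs from a multiple of
$e^{\ri\omega(x+a)}/(1+\ri\omega)$ by an integrable function. Thus $K$ is always bounded and continuous at $0$.

\begin{theorem}
\label{thm:res}
Assume \eqref{tilt} and \eqref{res} with $a\geq0$. Then $K$ \eqref{kernel} is the correlation kernel of a stationary
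determinantal process $\nu$ of unit density. The estimate \eqref{main} holds with this $\nu$, and the eigenvalues of the
RS ensemble converge to it in distribution. The level compressibility of $\nu$ is
\begin{equation}
\lim_{\ell\to\infty}\frac{\operatorname{Var}_\nu\#(X\cap[0,\ell])}\ell
=\frac1\pi\int_{y_0}^{y_1}\frac{\rho E(y)}{(\rho+E(y))^2}\,dy.
\label{chi}
\end{equation}
\end{theorem}

\begin{proof}
Regard $U$ as depending on $(r,c)$ through $\rho=r^be^{-ac}$, and define
\begin{equation}
\cR_\pm(r,c)=\max(-c,0)+\frac1{2\pi b}\int_\R\log|1\pm U(c+\ri\omega)|\,d\omega.
\end{equation}
In Appendix \ref{sec:A} we show that $K(0)=1$, and that a small shift of $c$ at fixed $\rho$ achieves the following.
\begin{itemize}
\item[(a)] We have $c\neq0$, and $1\pm U$ have no zeros on the line $\Re w=c$.
\item[(b)] We have $\cR_+>\cR_-$.
\item[(c)] The function $\cR=\cR_+$ satisfies \eqref{grad}.
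\end{itemize}
The shift multiplies $K(x)$ by an exponential function of $x$, which does not change $\det[K(x_i-x_j)]$. We use these
values of $r,c$ instead of \eqref{rc}, and go through Section \ref{sec:4} again.

We have $v_\omega^b=z^b\sigma^le^{\ri\omega N(b\alpha-l)}$, while $N\|m\alpha\|\to\infty$ whenever $b$ does not divide $m$.
So \eqref{equi} holds for continuous $h$, with $\langle h\rangle$ now the mean over the $b$ solutions of
$v^b=z^b\sigma^le^{\ri a\omega}$. This gives
\begin{equation}
\Big\langle\log\Big|\frac P{c+\ri\omega}\Big|\Big\rangle=\frac1b\log|1\pm U|,\qquad
\Big\langle\frac vP\Big\rangle=\frac{\pm U}{1\pm U},
\end{equation}
where the sign depends on $(\sigma,z)$. Both signs occur among the four choices, because $b$ and $l$ are coprime. Call a
choice dominant if its sign is $+$.

By (a), no frequency is modified when $\eta$ is small and $N$ is large. The right side of \eqref{tail} is
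$O(1/\Lambda_0)$ for each fixed $x$, unless $b=1$ and $x=-a$. Consequently
\begin{equation}
\frac1N\log|\Phi_{\sigma,z}(1)|\to\cR_\pm,\qquad\|\tilde K\|_2^2\leq CN,
\label{reslim}
\end{equation}
and $\tilde K(x)$ is uniformly bounded. For the dominant choices, $\tilde K(x)\to K(x)$ at $x=0$ and almost everywhere.

We first construct $\nu$. Let $f\geq0$ be bounded and equal to $1$ outside a fixed interval. Then
$\Phi_{\sigma,z}(f)=\Phi_{\sigma,z}(1)\Det(1+(f-1)\tilde K)$. In \eqref{four} every $|\Phi_{\sigma,z}(1)|$ is at most $Z$,
and by (b) the non-dominant ones are $o(Z)$. Therefore
\begin{equation}
Z(f)/Z\to\Det\big(1+(f-1)K\big).
\end{equation}
The left side is the generating functional of a point process, namely a mixture of the uniform measures on the $\cP_n$ and
the empty configuration. The right side is analytic in $f$. It is thus the generating functional of a limiting point
process, which is determinantal with kernel $K$.

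Proposition \ref{prop:4.1} holds with the same proof. Indeed, (a) and (b) persist for nearby parameters, and
\eqref{reslim} for a dominant choice replaces \eqref{Jensen}. In the proof of Proposition \ref{prop:4.2}, the bound
\eqref{key} holds for the dominant choices. For the others we apply \eqref{det2} directly to $\chi\tilde K\psi$, and get
\begin{equation}
|\Phi_{\sigma,z}(1+\psi)|\leq\exp\big(N\cR_-+o(N)+C|S|+C\Sigma\big).
\end{equation}
By (b), this is less than $e^{N\cR_+}\min(1,\nu(\Pi_f))^{|S|}$ for small $\eta$ and large $N$. So \eqref{subsets} remains
true, and the rest of that proof is unchanged. The proof of Theorem \ref{thm:sine} used only Proposition \ref{prop:4.2}
and the facts that $K$ is locally bounded and continuous at $0$. It therefore gives \eqref{main}.

By Parseval's formula, the left side of \eqref{chi} equals
\begin{equation}
K(0)-\int_\R K(x)K(-x)\,dx=\frac1{2\pi}\int_\R\frac U{(1+U)^2}\,d\omega=\rho\,\partial_\rho K(0),
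\end{equation}
where the derivative is taken at fixed $c$. Differentiating \eqref{K0} gives the right side of \eqref{chi}.
\end{proof}

\begin{remark}
\label{rem:5.3}
For $\alpha=a/N$ we have $b=1$ and $k=p+1$, where $p=\lfloor a\rfloor$. Put
$\mathcal E(\beta)=(\beta+\pi p)e^{-(\beta+\pi p)\cot\beta}/\sin\beta$ and $\varrho=a\rho$. Then, for every non-integer
$a>0$, the parameter $\varrho$ and the compressibility are given by
\begin{equation}
a-p=\frac1\pi\int_0^\pi\frac{\varrho\,d\beta}{\varrho+\mathcal E},\qquad
\frac1{\pi a}\int_0^\pi\frac{\varrho\,\mathcal E\,d\beta}{(\varrho+\mathcal E)^2},
\end{equation}
respectively. As a check, for $a=4/3$ the kernel gives $1-K(x)K(-x)\sim\frac{81}{64}x^2$ as $x\to0$. This matches the
spacing density found in \cite{BGS1}.

For $\alpha=l/b$ we have $a=0$ and $k\equiv-Nl\pmod b$. The compressibility is then $1/b$, and
$\rho^{1/b}=b\sin(\pi/b)/\sin(\pi k/b)$. Here \eqref{kernel} is a finite sum of residues, and $\nu$ is one thread of the
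bead process on a cylinder studied in \cite{Go,J}. For $b=2$ one finds $K(x)=e^{-2|x|}$, which is the semi-Poisson process.
\end{remark}

\section{Conclusion and outlook}
\label{sec:6}

Theorems \ref{thm:sine} and \ref{thm:res} describe all local limits of the RS ensemble for which $N\alpha$ stays away from
the integers. The limit is always determinantal. It has intermediate statistics, with positive compressibility, when
$\alpha$ lies within $O(1/N)$ of a fixed fraction. Otherwise it is the sine process. Thus the Lax matrix of an integrable
system, which depends on only $2N$ random variables, has the local statistics of the Gaussian unitary ensemble at every
irrational coupling, along a set of sizes of density one.

The main remaining question concerns equally spaced positions, that is, the random-phase quantum map of \cite{BS}. Remark
\ref{rem:4.5} covers all positions outside an exponentially small set, but it cannot decide whether a prescribed
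configuration belongs to that set. One would need to compare the statistics on different tori of fixed positions.

It would also be interesting to describe the crossover as $\|N\alpha\|\to0$, which leads from our limits to the rigid
spectra of Remark \ref{rem:4.4}. Another natural task is to find a solvable version of the time-reversal symmetric ensemble
of \cite{BS}, where the statistics of the orthogonal ensemble should appear.

\appendix
\section{Contour integrals for the resonant kernel}
\label{sec:A}

Here we justify Definition \ref{def:5.1} and prove the statements (a)--(c) used for Theorem \ref{thm:res}. Let $\gamma$ be
the curve
\begin{equation}
w(y)=y\,(\cot\beta(y)+\ri),\qquad y_0<y<y_1.
\end{equation}
On it $\arg w=\beta$, and hence $U(w(y))=\rho/E(y)>0$. Differentiation gives $(\log E)'=(b/w-a)w'$. Since $\Im w'=1$ and
$\Im(b/w-a)^{-1}>0$, the function $E$ is strictly increasing. It tends to $\infty$ as $y\to y_1$. As $y\to y_0$ there are
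three cases:
\begin{itemize}
\item if $k<b$, then $w\to0$ and $E\to0$;
\item if $k>b$, then $\Re w\to+\infty$ and $E\to0$;
\item if $k=b$, then $w\to b/a$ and $E$ has a positive limit.
\end{itemize}
The left side of \eqref{density} increases strictly with $\rho$, from $y_0<\pi$ to $y_1>\pi$. So $\rho$ is well defined. The
point $c+\ri\kappa$ lies on $\gamma$, except that for $k=b$ it may be the endpoint $b/a$.

On the line $w=c+\ri\omega$ we have $|U|>1$ for $|\omega|<\kappa$ and $|U|<1$ for $|\omega|>\kappa$, while
$0<U(c\pm\ri\kappa)\leq1$. In particular $1+U$ has no zero on the line. For $m\geq1$, Cauchy's theorem yields
\begin{equation}
\int_{|\omega|>\kappa}U^m\,d\omega=2\int_\kappa^{y_1}\Big(\frac\rho E\Big)^mdy,\qquad
\int_{|\omega|<\kappa}U^{-m}\,d\omega=2\int_{y_0}^\kappa\Big(\frac E\rho\Big)^mdy.
\label{deform}
\end{equation}
For the first identity we move the two rays onto the outer parts of $\gamma$ and of its mirror image. The arcs at infinity
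contribute nothing, by Jordan's lemma if $a>0$, and because $b\geq2$ if $a=0$. For the second identity we move the segment
onto the inner parts of the two curves. The integrand is entire, and for $k>b$ it decays exponentially in the strip between
them. In both cases the contributions of $d\Re w$ from the two curves cancel.

Expand in powers of $U$ on the rays and of $1/U$ on the segment, and sum \eqref{deform} by Abel's method. This gives
\begin{align}
K(0)=\frac1{2\pi}\int_\R\frac U{1+U}\,d\omega&=\frac1\pi\bigg(y_0+\int_{y_0}^{y_1}\frac\rho{\rho+E}\,dy\bigg),
\label{K0}\\
\cR_+-\cR_-=\frac1{2\pi b}\int_\R\log\Big|\frac{1+U}{1-U}\Big|\,d\omega
&=\frac1{\pi b}\int_{y_0}^{y_1}\log\Big|\frac{\rho+E}{\rho-E}\Big|\,dy>0.
\end{align}
The derivation of \eqref{K0} works for every $\rho>0$ with its own line, and the integral does not change under small
shifts of the line. For the $\rho$ of \eqref{density} we get $K(0)=1$.

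The zeros of $1\pm U$ in a vertical strip are finite in number, and $\cR_\pm$ are continuous. So a small shift of $c$ to the
right, at fixed $\rho$, achieves (a) and (b) without crossing any zero of $1+U$.

It remains to prove (c). We have $r\,\partial_r\cR_+=K(0)=1$. By the Cauchy--Riemann equations, the derivative of $\cR_+$
with respect to $c$ at fixed $\rho$ is $-\1_{c<0}+n_*/b$, where $2\pi n_*$ is the increment of $\arg(1+U)$ along the line.
We compute this increment before the shift, passing to the right of the pole if $c=0$. The rays contribute nothing, since
$|U|<1$ on them and $U$ is positive at their ends. On the segment we write $1+U=U(1+1/U)$, and only the first factor
contributes. If $\kappa>0$, then $\arg w$ increases by $2\beta(\kappa)-2\pi\1_{c<0}$ along the segment, so that
\begin{equation}
2\pi n_*=2a\kappa-b\big(2\beta(\kappa)-2\pi\1_{c<0}\big)=2\pi\big(k-b+b\1_{c<0}\big).
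\end{equation}
If $\kappa=0$, then $k=b$, $c>0$ and $n_*=0$, in agreement with this formula. The derivative at fixed $\rho$ is thus
$k/b-1$. Since $\rho=r^be^{-ac}$ and $\rho\,\partial_\rho\cR_+=1/b$, the derivative at fixed $r$ is
\begin{equation}
\partial_c\cR_+=\frac kb-1-\frac ab=-\epsilon.
\end{equation}

\end{document}
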